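# The Exact Rate of Entropy Decay in Classical and Quantum Fokker-Planck Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal exponential rate of decay of the relative entropy along an arbitrary classical or quantum Markov semigroup with a faithful equilibrium. The rate is $\min(2\mu,\kappa_\infty)$, where $\mu$ is the spectral gap and $\kappa_\infty$ is the rate at which very large entropies decay. When $0<2\mu<\kappa_\infty$, the entropy obeys the sharp law $(1+t^{2n})e^{-2\mu t}$ known from defective Fokker-Planck equations with linear drift, and we find its leading term uniformly over all data of finite entropy. No symmetry, curvature bound, compactness or log-Sobolev inequality is assumed. We deduce a necessary and sufficient condition for exponential entropy decay. We compute $\kappa_\infty$ for degenerate equations with nonlinear drift, for the kinetic equation with a superquadratic potential, and for quantum semigroups with a Gibbs equilibrium.

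## 1. Introduction

### 1.1. Background

A basic question about the Fokker-Planck equation
$$\partial_tf=Lf:=\operatorname{div}\big(\mathbf D\nabla f+b(x)f\big),\qquad t>0,\ x\in\mathbb R^d,\tag{1.1}$$
is how fast its solutions approach the equilibrium $f_\infty$ in the Boltzmann entropy $e(f)=\int f\log(f/f_\infty)\,dx$. We consider it under the following conditions:

- **(A)** $\mathbf D$ is a constant, symmetric, positive semi-definite matrix.
- **(B)** $b(x)=\mathbf Cx+\mathbf DG(x)$, where $\mathbf C$ is a constant matrix and $G$ is globally Lipschitz.
- **(C)** $\ker\mathbf D$ contains no non-trivial $\mathbf C^T$-invariant subspace.

These allow every Lipschitz drift when $\mathbf D>0$, and every Lipschitz force in the kinetic equation. For linear drift the answer is known.

**Theorem 1.1** ([AE, Mo]). *Assume (A)–(C) with $G=0$. Suppose that the smallest real part $\mu$ of an eigenvalue of $\mathbf C$ is positive, and let $n+1$ be the largest size of a Jordan block with this real part. Then $e(f(t))\le c(1+t^{2n})e^{-2\mu t}e(f_0)$.*

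Arnold, Einav and Wöhrer obtained the same law for the $p$-entropies, $1<p\le2$, by spectral theory [AEW1] and by a generalised Fisher information [AEW2]. In [AEW2] the solution is split into a finite dimensional slow part and a faster remainder, and the question is raised whether the approach reaches other equations with an entropic structure. We keep the idea of splitting the solution, though not their functional.

Beyond linear drift, the Bakry-Emery method [BGL], entropic hypocoercivity [Vi, CGMZ, Lu] and hypercontractivity [Wa2, HKMR] give sufficient conditions for exponential decay and lower bounds on its rate. They do not in general identify the rate. The obstacle is that data of finite entropy need not lie in the Hilbert space where spectral theory applies, and the time needed to enter it can be unbounded or infinite.

On a finite state space, and for matrices, the entropy is comparable to its Hessian, so the rate is twice the spectral gap [MZ, GR]. For quantitative bounds see [GG]. For infinite dimensional quantum systems, sharp rates are known in Gaussian models [CM, LWW], and recent sufficient conditions rest on hypercontractive estimates [BRS, GW]. To our knowledge, no formula for the optimal rate of a general semigroup was available in either setting.

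### 1.2. Main Results

We treat two settings at once.

- *Classical.* $L^1$ is the space of integrable functions on a $\sigma$-finite measure space, $\operatorname{tr}u:=\int u$, and "self-adjoint" means real valued.
- *Quantum.* $L^1$ is the space of trace class operators on a separable Hilbert space.

A *density* is an element $f\ge0$ with $\operatorname{tr}f=1$. We fix a density $f_\infty$ that is positive almost everywhere, respectively injective, and put
$$e(f):=\operatorname{tr}f(\log f-\log f_\infty)\in[0,\infty].$$
The Hessian of $e$ at $f_\infty$ is
$$\|u\|^2:=\int\frac{|u|^2}{f_\infty},\qquad\text{respectively}\qquad\|u\|^2:=\sum_{i,j}|u_{ij}|^2\,\frac{\log p_i-\log p_j}{p_i-p_j}.$$
The second expression is the Bogoliubov-Kubo-Mori norm, written in an eigenbasis of $f_\infty$ with eigenvalues $p_i$. We denote by $\mathcal H\subset L^1$ the Hilbert space with this norm, and by $\mathcal H_0$ its subspace of elements with trace zero.

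**Definition 1.2.** A *Markov operator* is a linear map of $L^1$ that preserves positivity and the trace, and fixes $f_\infty$. A *Markov semigroup* $S_t=e^{tL}$ is a strongly continuous semigroup of Markov operators. It is *mixing* if $S_tf\to f_\infty$ in $L^1$ for every density $f$.

As we will see in §2, $S_t$ restricts to a strongly continuous contraction semigroup on $\mathcal H$.

**Definition 1.3.** The *entropy rate* $\kappa$ and the *rate at infinity* $\kappa_\infty$ are the suprema of those $\lambda\ge0$ for which, with some constant $C$,
$$e(S_tf)\le Ce^{-\lambda t}e(f),\qquad\text{respectively}\qquad e(S_tf)\le Ce^{-\lambda t}e(f)+C,$$
for all densities $f$ and all $t\ge0$. We also set, with $\inf\emptyset=\infty$,
$$\mu:=\inf\{-\operatorname{Re}z\mid z\text{ is an eigenvalue of }L\text{ in }\mathcal H_0\},\qquad\eta(t):=\sup_{0<e(f)<\infty}\frac{e(S_tf)}{e(f)}.$$

Our main result is the following.

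**Theorem 1.4.** *Let $S_t$ be any classical or quantum Markov semigroup.*

*(i) The essential spectral radius of $S_1$ on $\mathcal H$ is at most $e^{-\kappa_\infty/2}$. Hence, for $\lambda<\kappa_\infty/2$, the spectrum of $L$ in $\{\operatorname{Re}z\ge-\lambda\}$ consists of finitely many eigenvalues of finite algebraic multiplicity.*

*(ii) The entropy rate is*
$$\kappa=\min(2\mu,\kappa_\infty).\tag{1.2}$$

*(iii) Suppose that $0<2\mu<\kappa_\infty$. Let $\Pi$ be the spectral projection of the eigenvalues with real part $-\mu$, let $V$ be its range, and let $n+1$ be the largest size of their Jordan blocks. Then there are $c,C>0$ with*
$$c(1+t^{2n})e^{-2\mu t}\le\eta(t)\le C(1+t^{2n})e^{-2\mu t},\qquad t\ge0.\tag{1.3}$$
*Moreover, $f\mapsto\Pi(f-f_\infty)$ extends to a map $f\mapsto u_f\in V$ on all densities of finite entropy, with $\|u_f\|^2\le Ce(f)$ and*
$$\sup_{0<e(f)<\infty}\frac{\big|e(S_tf)-\frac12\|S_tu_f\|^2\big|}{e(f)}=o\big(t^{2n}e^{-2\mu t}\big),\qquad t\to\infty.\tag{1.4}$$

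**Corollary 1.5.** *We have $\kappa>0$ if and only if $S_t$ is mixing and there are $T>0$, $\theta<1$ and $B<\infty$ such that $e(S_Tf)\le\theta e(f)+B$ for all densities $f$.*

Since $\kappa_\infty$ ignores additive constants, it can be computed from moment estimates. In the quantum setting this turns the corollary into a theorem of Harris type, with a converse.

**Theorem 1.6.** *In the quantum setting, write $f_\infty=e^{-H}$ and assume that $\operatorname{tr}e^{-aH}<\infty$ for some $a<1$. Then $\kappa_\infty$ is the supremum of those $\lambda\ge0$ for which, with some $C$,*
$$\operatorname{tr}(HS_tf)\le Ce^{-\lambda t}\operatorname{tr}(Hf)+C\qquad\text{for all densities }f\text{ and }t\ge0.$$
*In particular, $\kappa>0$ if and only if $S_t$ is mixing and this bound holds for some $\lambda>0$.*

For (1.1), let $\phi_t$ be the flow of $\dot x=-b(x)$. Let $\mu_\infty$ be the supremum of those $\lambda>0$ for which, with some $C$,
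$$|\phi_t(x)|\le Ce^{-\lambda t}|x|+C,\qquad x\in\mathbb R^d,\ t\ge0.$$
We put $\mu_\infty=0$ if there is no such $\lambda$.

**Theorem 1.7.** *Assume (A)–(C). Equation (1.1) has an equilibrium with $\kappa>0$ if and only if $\mu_\infty>0$. In this case $\kappa_\infty=2\mu_\infty$, so that*
$$\kappa=2\min(\mu,\mu_\infty),$$
*and (1.3), (1.4) hold whenever $\mu<\mu_\infty$.*

**Theorem 1.8.** *Consider, for $\gamma>0$, the kinetic equation*
$$\partial_tf+v\cdot\nabla_xf-\nabla U\cdot\nabla_vf=\gamma\operatorname{div}_v(\nabla_vf+vf),\qquad x,v\in\mathbb R^d.$$
*Assume that $U\in C^2$, $U\ge1$, $\nabla U$ has at most polynomial growth, and $x\cdot\nabla U/U\to k\in(2,\infty)$ as $|x|\to\infty$. Then $\mu>0$ and $\kappa_\infty=\frac{2k\gamma}{k+2}$, so that*
$$\kappa=2\min\Big(\mu,\frac{k\gamma}{k+2}\Big).$$

**Remark 1.9.** A few comments are in order.

- Formula (1.4) determines the optimal asymptotic constant. In case (iii), suppose that $S_t$ is classical and symmetric, and that $V$ is spanned by a real unit vector $\varphi f_\infty$. By truncation it suffices to take $f/f_\infty$ bounded in the definition of $\eta$. The Gibbs variational principle then gives
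$$\lim_{t\to\infty}e^{2\mu t}\eta(t)=\sup_{s\ne0}\frac2{s^2}\log\int e^{s\varphi}f_\infty.$$
- The threshold in (i) is optimal. The infinite dimensional Ornstein-Uhlenbeck semigroup has $\kappa_\infty=2$, and its eigenvalue $-1$ has infinite multiplicity.
- Part (i) is related to Miclo's theorem that hyperbounded ergodic symmetric Markov operators have a spectral gap [Mi], and to its extensions [Wa1, Gl]. The condition $\kappa_\infty>0$ requires no gain of integrability, as $S_tf=e^{-t}f+(1-e^{-t})f_\infty$ shows.
- Adding a divergence-free drift to a symmetric equation never decreases the spectral gap [HHS]. We show in Appendix A that it can strictly decrease $\kappa$.

### 1.3. An Outline of the Proof of our Main Theorem

1. We express both $e$ and $\|\cdot\|$ through the mass that lies above multiples of $f_\infty$.
2. We show that the additive constant in $e(S_Tf)\le\theta e(f)+B$ can be made proportional to the mass of the piece being transported.
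3. We split the solution again at every time $jT$. The unbounded part loses a fixed fraction of its entropy at each step and releases a piece that lies in $\mathcal H$.
4. We bound the essential spectrum, and evolve the released pieces spectrally.

Each step loses a factor that is subexponential in $T$, so the loss disappears from the rate as $T\to\infty$. The scheme is in the spirit of the Doeblin-Fortet inequalities for transfer operators [He]. A single truncation of the density has been used for entropy estimates before, for instance in [CGG].

### 1.4. The Structure of the Work

In §2 we collect properties of the entropy. The decomposition is built in §3, and the spectrum is studied in §4. Theorem 1.4 is proved in §5, and Theorems 1.6–1.8 in §6. We close with remarks in §7 and an example in Appendix A.

## 2. Properties of the Relative Entropy

For self-adjoint $u\in L^1$ and $s\ge0$ define
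$$E_u(s):=\operatorname{tr}(u-sf_\infty)_+,\qquad F_u:=E_u+E_{-u}.$$
We have the variational formulas
$$E_u(s)=\max_{0\le a\le1}\operatorname{tr}a(u-sf_\infty)=\min\{\operatorname{tr}v\mid v\ge0,\ u\le sf_\infty+v\}.$$
They show that $E_u(s)$ is convex and non-increasing in $s$ and non-decreasing in $u$. They also give, for $c>0$ and any Markov operator $K$,
$$E_{cu}(cs)=cE_u(s),\qquad E_{u+v}(s+r)\le E_u(s)+E_v(r),\qquad E_{Ku}\le E_u.\tag{2.1}$$
The relations (2.1) hold for $F$ as well, and
$$\|u\|_1=F_u(0)\le2s+F_u(s).\tag{2.2}$$

**Theorem 2.1** ([Fr, Je, HT]). *If $f=f_\infty+u$ is a density, then*
$$e(f)=\int_0^\infty\frac{E_u(s)}{1+s}\,ds+\int_0^1\frac{E_{-u}(s)}{1-s}\,ds.\tag{2.3}$$
*For every self-adjoint $u\in L^1$,*
$$\|u\|^2=2\int_0^\infty F_u(s)\,ds.\tag{2.4}$$

In the classical setting both identities follow from Fubini's theorem. In the quantum setting (2.3) is Frenkel's formula [Fr] after a change of variables. For infinite dimensions see [Je, CFLS].

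For matrices, (2.3) holds without any normalisation of the traces if $e(f)$ is replaced by $e(f)-\operatorname{tr}u$. Its second order term at $u=0$ is (2.4). To pass to infinite dimensions, compress $u$ and $f_\infty$ to the span of the first $m$ eigenvectors of $f_\infty$. Both sides of (2.4) then increase to their full values as $m\to\infty$.

By (2.1), Markov operators decrease both $e$ and $\|\cdot\|$. From (2.4) we get
$$sF_u(s)\le\tfrac12\|u\|^2,\tag{2.5}$$
and so $\|u\|_1\le2\|u\|$ by (2.2).

Call $u$ *bounded* if $\pm u\le rf_\infty$ for some $r$. In that case $\|u\|^2\le2r\|u\|_1$. Bounded elements are dense in the self-adjoint parts of $\mathcal H$ and $\mathcal H_0$, and Markov operators preserve the bound $r$. Consequently $S_t$ is strongly continuous on $\mathcal H$.

To measure differences of densities we use
$$[u]:=\Big(\int_0^\infty\frac{F_u(s)}{1+s}\,ds\Big)^{1/2}.$$

**Lemma 2.2.** *We have $[u+v]\le[u]+[v]$, $[Ku]\le[u]$ and $[u]^2\le\frac12\|u\|^2$. For every density $f$,*
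$$[f-f_\infty]^2\le e(f)\le4[f-f_\infty]^2.$$

*Proof.* For $0<a<1$ we have $F_{u+v}(s)\le F_u(as)+F_v((1-a)s)$. Hence $[u+v]^2\le[u]^2/a+[v]^2/(1-a)$, and optimising in $a$ gives the triangle inequality. The next two claims are immediate.

Let $u=f-f_\infty$. The convex function $E_{-u}$ vanishes on $[1,\infty)$, so the lower bound follows from (2.3). For the same reason $E_{-u}(s)/(1-s)$ is non-increasing on $[0,1)$. Chebyshev's integral inequality gives
$$\int_0^1\frac{E_{-u}(s)}{1-s}\,ds\le2\int_0^1E_{-u}(s)\,ds\le4\int_0^1\frac{E_{-u}(s)}{1+s}\,ds.\qquad\square$$

**Lemma 2.3.** *Let $V'\subset\mathcal H$ be a finite dimensional real space of self-adjoint elements. Then $[u]^2\sim\frac12\|u\|^2$ as $u\to0$ in $V'$. Moreover, for every $\epsilon>0$ there are $\delta,C_\epsilon>0$ such that*
$$\big|e(f)-\tfrac12\|u\|^2\big|\le\epsilon\|u\|^2+C_\epsilon[w]^2$$
*for every density $f=f_\infty+u+w$ with $u\in V'$ and $\|u\|\le\delta$.*

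*Proof.* Let $u_1,\dots,u_m$ be an orthonormal basis of $V'$. Every unit vector $\hat u\in V'$ satisfies $F_{\hat u}(ms)\le\sum_iF_{u_i}(s)$, and the right hand side is integrable. By scaling, $\int_a^\infty F_u=o(\|u\|^2)$ as $u\to0$ in $V'$, for each fixed $a>0$. This gives the first claim, and also $F_u(a)=o(\|u\|^2)$.

Put $y=u+w$ and let $0<a\le\frac12$. By (2.3) and the monotonicity of $E_{-y}(s)/(1-s)$,
$$0\le e(f)-[y]^2=\int_0^1\frac{2sE_{-y}(s)}{1-s^2}\,ds\le4a[y]^2+E_{-y}(a).$$
The last term is at most $F_u(a/2)+F_w(a/2)\le o(\|u\|^2)+[w]^2/\log(1+a/2)$. Since $|[y]-[u]|\le[w]$, the result follows by choosing first $a$ and then $\delta$ small. $\square$

## 3. The Decomposition of Finite Entropy Data

In this section and the next, $K$ is a Markov operator such that
$$e(Kf)\le\theta e(f)+B\quad\text{for all densities }f,\qquad0<\theta\le\tfrac1{100}.\tag{3.1}$$
We write $\beta:=B+2$ and $\rho:=6\sqrt\theta<1$. Our goal is the following theorem.

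**Theorem 3.1.** *There is $C=C(\theta,B)$ with the following property. For every density $f$ of finite entropy there are self-adjoint $y_j\in L^1$ and $z_j\in\mathcal H_0$, $j\ge0$, such that*
$$f-f_\infty=y_0+z_0,\qquad Ky_j=y_{j+1}+z_{j+1},$$
$$[y_j]\le C\rho^j\sqrt{e(f)},\qquad\|z_j\|\le C\min\big(1,\rho^j\sqrt{e(f)}\big).$$
*In the classical setting, $f\le Mf_\infty$ implies $|y_j|\le Mf_\infty$.*

### 3.1. Truncation

The operator case of the next lemma is a variant of the smoothing construction in [DR].

**Lemma 3.2.** *Let $0\le g\le Af_\infty+\Delta$, where $A>0$ and $0\le\Delta\in L^1$. Then $g=g_0+g_1+g'$, where*
$$0\le g_0\le Af_\infty,\qquad0\le g'\le\Delta,\qquad\pm g_1\le sf_\infty+\tfrac Asg'\quad\text{for all }s>0.$$
*Moreover, $g\le2g'+2Af_\infty$ and $g'\le2g+2Af_\infty$. In the classical setting $g'\le g$.*

*Proof.* In the classical setting take $g_0=\min(g,Af_\infty)$ and $g_1=0$.

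In the quantum setting we use Douglas' lemma [Do]: if $XX^*\le YY^*$, then $X=YZ$ for a contraction $Z$. Take $X=g^{1/2}$, and let $Y$ be the row operator $(\sqrt Af_\infty^{1/2},\Delta^{1/2})$. We obtain $g^{1/2}=\xi_0+\xi_1$ with $\xi_0\xi_0^*\le Af_\infty$ and $\xi_1\xi_1^*\le\Delta$. Put
$$g_0=\xi_0\xi_0^*,\qquad g_1=\xi_0\xi_1^*+\xi_1\xi_0^*,\qquad g'=\xi_1\xi_1^*.$$
All claims follow from $\pm(PQ^*+QP^*)\le cPP^*+c^{-1}QQ^*$ for $c>0$. For the last one write $\xi_1=g^{1/2}-\xi_0$. $\square$

We denote by $g^{(A)}$ the element $g'$ obtained with $\Delta=(g-Af_\infty)_+$. The lemma implies, for $r\ge A$,
$$\operatorname{tr}g^{(A)}\le E_g(A),\qquad E_{g^{(A)}}(4r)\le2E_g(r),\qquad E_{Kg}(4r)\le2E_{Kg^{(A)}}(r).\tag{3.2}$$
For $v\ge0$ and $a>0$ we set
$$J_a(v):=\int_a^\infty E_v(s)\,\frac{ds}s,\qquad v^\circ:=v-(\operatorname{tr}v)f_\infty.$$
By (2.3), $J_1(f)\le e(f)$ for every density $f$.

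**Lemma 3.3.** *Let $g\ge0$, $\operatorname{tr}g\le1$ and $A\ge1$. Then $z:=g^\circ-(g^{(A)})^\circ$ satisfies*
$$\tfrac12\|z\|^2\le(2A+2)[z]^2+2AJ_1(g^{(A)}).$$

*Proof.* We have $z=g_0+g_1-cf_\infty$ with $0\le c\le1$. Hence $\pm z\le(A+s)f_\infty+\frac Asg^{(A)}$, and
$$F_z(2A+s)\le\frac{2A}sE_{g^{(A)}}(s).$$
Use this for $s\ge1$ in (2.4). The remaining integral over $[0,2A+1]$ is at most $(2A+2)[z]^2$. $\square$

### 3.2. Improving the Additive Constant

**Lemma 3.4.** *Let $v\ge0$. If $a>0$ and $\operatorname{tr}v\le a$, then*
$$J_a(Kv)\le\theta J_a(v)+\beta a.\tag{3.3}$$
*If $\operatorname{tr}v\le1$, then*
$$J_{16}(Kv)\le10\theta J_1(v)+2\beta\operatorname{tr}v.\tag{3.4}$$

The point of (3.4) is that the error is proportional to the mass of $v$, while the levels $1$ and $16$ stay fixed.

*Proof.* Since $J_a(v)=aJ_1(v/a)$, we may take $a=1$ in (3.3). The density $f=v+(1-\operatorname{tr}v)f_\infty$ satisfies $v\le f\le v+f_\infty$. The second integral in (2.3) is at most $1$, so $e(f)\le J_1(v)+2$. As $J_1(Kv)\le J_1(Kf)\le e(Kf)$, (3.3) follows from (3.1).

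For (3.4), assume $m:=\operatorname{tr}v>0$ and put $\ell=\log(4/m)$. Fix $s\in[4,4e^\ell]$, so that $\log(s/m)\ge\ell$ and $\log(4s/m)\le3\ell$. The element $g=v^{(s)}$ has trace at most $E_v(s)\le m$. By (3.2),
$$J_m(g)\le3\ell E_v(s)+2J_1(v),$$
$$J_m(Kg)\ge\ell E_{Kg}(s)+J_s(Kg)\ge\tfrac12\big(\ell E_{Kv}(4s)+J_{16e^\ell}(Kv)\big).$$
Applying (3.3) to $g$ with $a=m$ gives
$$\ell E_{Kv}(4s)+J_{16e^\ell}(Kv)\le6\theta\ell E_v(s)+4\theta J_1(v)+2\beta m.$$
We integrate against the probability measure $ds/(\ell s)$ on $[4,4e^\ell]$. The left hand side becomes $J_{16}(Kv)$, and (3.4) follows. $\square$

### 3.3. Proof of Theorem 3.1

Set
$$\Lambda:=\beta/\theta\ge200,\qquad A:=16e^\Lambda,\qquad\Phi(v):=\Lambda\operatorname{tr}v+J_1(v).$$
For $g\ge0$ we have $\Lambda E_g(A)+J_A(g)\le J_{16}(g)$. Since $\log(4A)\le2\Lambda$, (3.2) gives
$$\Phi(g^{(A)})\le(\Lambda+\log4A)E_g(A)+2J_A(g)\le3J_{16}(g).\tag{3.5}$$
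Together with (3.4) this yields
$$\Phi\big((Kv)^{(A)}\big)\le30\,\theta\,\Phi(v)\le\rho^2\Phi(v)\qquad\text{whenever }v\ge0,\ \operatorname{tr}v\le1.\tag{3.6}$$

As long as $e(K^jf)>\Lambda$, (3.1) gives $e(K^{j+1}f)\le2\theta e(K^jf)$. There is therefore a first index $k$ with $e_k:=e(K^kf)\le\Lambda$, and $e(K^jf)\le\rho^{2j}e(f)$ for $j\le k$. For $j<k$ we take $y_j=K^jf-f_\infty$ and $z_j=0$. These satisfy the required bounds by Lemma 2.2.

For $j\ge k$ define, starting from $g_k=K^kf$,
$$v_j=g_j^{(A)},\qquad g_{j+1}=Kv_j,\qquad y_j=v_j^\circ,\qquad z_j=g_j^\circ-v_j^\circ.$$
The identities of the theorem hold because $Kv_j^\circ=g_{j+1}^\circ$. All $g_j$ and $v_j$ have trace at most $1$, so (3.5) and (3.6) give
$$\Phi(v_j)\le3\rho^{2(j-k)}e_k.$$
By Lemma 2.2,
$$[y_j]\le[v_j]+[(\operatorname{tr}v_j)f_\infty]\le2\Phi(v_j)^{1/2}.$$
Also $[z_k]\le\sqrt{e_k}+[y_k]$, and $[z_j]\le[y_{j-1}]+[y_j]$ for $j>k$. Lemma 3.3 now shows that
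$$[y_j]+\|z_j\|\le C\rho^{j-k}\sqrt{e_k}.$$
Since $e_k\le\min(\Lambda,\rho^{2k}e(f))$, the stated bounds follow. In the classical setting $0\le v_j\le K^jf\le Mf_\infty$ with $M\ge1$, which gives the last claim. $\square$

## 4. The Interplay Between Large Entropies and the Spectrum

We keep assumption (3.1), and put $N:=\lceil\log_2(1/\theta)\rceil$ and $\omega:=25N\sqrt\theta$. Note that $\omega\ge\rho$.

**Theorem 4.1.** *The essential spectral radius of $K$ on $\mathcal H$ is at most $\omega$.*

We first show that little of the norm of $Ku$ comes from high levels.

**Lemma 4.2.** *There is $R<\infty$ such that $2\int_R^\infty F_{Ku}(s)\,ds\le\omega^2$ for all self-adjoint $u$ with $\|u\|\le1$.*

*Proof.* **Step 1: Bounded elements.** Let $s_0:=e^{\beta/\theta}\le s\le r$. We claim that if $\pm y\le rf_\infty$ and $F_y(s)\le1$, then
$$F_{Ky}(2s)\le5\theta\,\frac{\log r}{\log s}\,F_y(s)+2r^{-2}.\tag{4.1}$$

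Write $y-sf_\infty=f_\infty^{1/2}af_\infty^{1/2}$ with $\|a\|_\infty\le2r$. Let $v=(y-sf_\infty)_+$, and let $P$ be its support projection. Then $v=f_\infty^{1/2}Z$, where $Z=af_\infty^{1/2}P$ and $\operatorname{tr}Z^*Z\le4r^2$. Since $v$ is self-adjoint,
$$v\le qf_\infty+\frac{Z^*Z}{4q},\qquad\text{and so}\qquad E_v(q)\le\frac{r^2}q\quad\text{for all }q>0.$$
Put $m=\operatorname{tr}v=E_y(s)\le1$. If $m>0$, then $J_m(v)\le m\log(r^4/m)+r^{-2}$. By (3.3) and $\beta\le\theta\log r$,
$$E_{Kv}(s)\log(s/m)\le J_m(Kv)\le\theta m\log(r^5/m)+r^{-2}.$$
Here $\log(s/m)\ge1$ and $\log(r^5/m)/\log(s/m)\le5\log r/\log s$. Hence
$$E_{Ky}(2s)\le E_{Kv}(s)\le5\theta\,\frac{\log r}{\log s}\,E_y(s)+r^{-2}.$$
This is also true if $m=0$. Adding the same bound for $-y$ gives (4.1).

**Step 2: Approximation by bounded elements.** For every $r>0$ there is $u_r$ with
$$\pm u_r\le rf_\infty,\qquad F_{u-u_r}(s)\le\frac{6r}sF_u(r)\quad\text{for }0<s\le r.\tag{4.2}$$
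Indeed, let $\Delta_\pm=(\pm u-rf_\infty)_+$ and $\Delta=\Delta_++\Delta_-$. Then $g=u+rf_\infty+\Delta_-$ satisfies $0\le g\le2rf_\infty+\Delta$. Apply Lemma 3.2 and set $u_r=g_0-rf_\infty$. We find
$$\pm(u-u_r)=\pm(g_1+g'-\Delta_-)\le sf_\infty+\Big(\frac{2r}s+1\Big)\Delta,$$
and (4.2) follows from $\operatorname{tr}\Delta=F_u(r)$.

**Step 3: Summation over scales.** For $s\ge s_0$ and $0\le j\le N$ put $r_j=s^{2^j}$ and $\Gamma_j(s)=6r_jF_u(r_j)/s$. By (2.5), and by (2.4) with the change of variables $r=r_j$,
$$\Gamma_j(s)\le3/s,\qquad\int_{s_0}^\infty\Gamma_j(s)\,ds\le3\cdot2^{-j}.$$
Decompose
$$u=u_{r_0}+\sum_{j=1}^Nw_j+(u-u_{r_N}),\qquad w_j:=u_{r_j}-u_{r_{j-1}}.$$
Then $\pm w_j\le2r_jf_\infty$ and $F_{w_j}(2s)\le\Gamma_j+\Gamma_{j-1}\le1$. We apply (4.1) to $w_j$, with $2s$ and $2r_j$ in place of $s$ and $r$. For the other two terms we use $F_{Ku_{r_0}}(s)=0$ and $F_{K(u-u_{r_N})}(s)\le\Gamma_N$. By (2.1),
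$$F_{Ku}\big((4N+2)s\big)\le\Gamma_N+5\theta\sum_{j=1}^N2^j(\Gamma_j+\Gamma_{j-1})+Ns^{-2}.$$
The integral of the right hand side over $s\ge s_0$ is at most $3\theta+45N\theta+N\theta\le49N\theta$. Since $2(4N+2)\cdot49N\theta\le\omega^2$, we may take $R=(4N+2)s_0$. $\square$

*Proof of Theorem 4.1.* A bounded operator on a Hilbert space has closed range and finite dimensional kernel unless it maps some orthonormal sequence to a null sequence [FSW]. Let $|\zeta|>\omega$. We will exclude such a sequence for $K-\zeta$ in the quantum setting, and for its adjoint in the classical setting. Then $K-\zeta$ is semi-Fredholm on the connected set $\{|\zeta|>\omega\}$. Its index is locally constant and vanishes for large $|\zeta|$. So it is Fredholm on the whole set, which is the claim.

**The quantum setting.** We first show that the embedding $\mathcal H\subset L^1$ is compact. Let $u$ be self-adjoint with $\|u\|\le1$, and let $M>1$. By (2.4) there is $r\in[1,M]$ with $rF_u(r)\le1/\log M$. By (2.2) and (4.2),
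$$\|u-u_r\|_1\le2s+\frac6{s\log M},\qquad0<s\le1.$$
This can be made uniformly small. The element $u_r$ lies in $\{f_\infty^{1/2}af_\infty^{1/2}\mid\|a\|_\infty\le M\}$. That set is totally bounded in $L^1$, because $f_\infty^{1/2}$ is a Hilbert-Schmidt limit of finite rank operators. Compactness follows.

Lemma 4.2 and scaling give, for self-adjoint $u$,
$$\|Ku\|^2\le2R\|u\|_1\|u\|+\omega^2\|u\|^2.$$
The real and imaginary parts of an orthonormal sequence $u_i$ tend to zero weakly in $\mathcal H$, hence strongly in $L^1$. Thus $\limsup\|Ku_i\|\le\omega$, and $(K-\zeta)u_i$ cannot tend to zero.

**The classical setting.** Here the embedding need not be compact, and we use a counting argument. Dividing by $f_\infty$, we identify $\mathcal H$ with $L^2(\pi)$, where $\pi$ is the probability measure with density $f_\infty$.

If $\|u\|\le1$, then $|Ku|\le R+(K|u|-R)_+$, and the last term has norm at most $\omega$ by Lemma 4.2. By duality,
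$$\|K^*\varphi\|\le R\|\varphi\|_{L^1(\pi)}+\omega\|\varphi\|.$$
Suppose that $\varphi_i$ are orthonormal and $(K^*-\bar\zeta)\varphi_i\to0$. Then $\|\varphi_i\|_{L^1(\pi)}\ge c>0$ for large $i$.

Given $m$ and $\epsilon$, choose $m$ of these functions far enough along the sequence and relabel them. The map $Qu:=(\langle u,\varphi_i\rangle)_{i\le m}\in\mathbb C^m$ then satisfies
$$|Qu|\le\|u\|,\qquad|QKu-\zeta Qu|\le\epsilon\|u\|.$$

Partition the space into at most $4^m$ cells according to the signs of $\operatorname{Re}\varphi_i$ and $\operatorname{Im}\varphi_i$. The cells of measure less than $8^{-m}$ have total measure at most $2^{-m}$. They contribute at most $m2^{-m/2}$ to $\int\sum_i|\varphi_i|\,d\pi$, which is at least $cm$. For large $m$ there is therefore a cell $\Omega$ with $\pi(\Omega)\ge8^{-m}$ on which $\sum_i|\varphi_i|$ has mean at least $cm/2$.

Let $h=\mathbf 1_\Omega/\pi(\Omega)$. Since the signs are constant on $\Omega$, we have $\sum_i|\langle h,\varphi_i\rangle|\ge cm/(2\sqrt2)$. Consequently
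$$|Qh|\ge c\sqrt m/3.\tag{4.3}$$

On the other hand, $h\le8^m$, and its entropy is at most $m\log8$. Apply Theorem 3.1 to $h$. We get $\|y_j\|^2\le2(1+8^m)[y_j]^2\le C_m\rho^{2j}$, and
$$|\zeta|\,|Qy_j|\le|Qy_{j+1}|+\|z_{j+1}\|+\epsilon\|y_j\|.$$
As $\rho<|\zeta|$, we can iterate this inequality indefinitely. The result is
$$\frac{|Qh|}{\sqrt m}\le\frac1{\sqrt m}+C\sum_{j\ge0}|\zeta|^{-j}\min\big(m^{-1/2},\rho^j\big)+C'_m\epsilon,$$
where $C$ is independent of $m$ and $\epsilon$, and $C_m'$ is independent of $\epsilon$. The sum tends to zero as $m\to\infty$, by dominated convergence. Choosing $m$ large and then $\epsilon$ small contradicts (4.3). $\square$

## 5. The Convergence to Equilibrium in Entropy

*Proof of Theorem 1.4.* If $\kappa_\infty=0$, then $\kappa=0$ and there is nothing to prove. We assume $\kappa_\infty>0$.

**Step 1: The spectrum.** Let $0<\lambda<\kappa_\infty/2$. For all large $T$, the operator $K=S_T$ satisfies (3.1) with
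$$\theta=e^{-2\lambda T}/100,\qquad\text{so that}\quad\rho\le e^{-\lambda T}.\tag{5.1}$$
For integer $T$, Theorem 4.1 gives $r_{\rm ess}(S_1)=r_{\rm ess}(S_T)^{1/T}\le\omega^{1/T}$. The right hand side tends to $e^{-\lambda}$ as $T\to\infty$. Hence $r_{\rm ess}(S_1)\le e^{-\kappa_\infty/2}$.

We use the following standard consequence [EN, Corollary IV.2.11 and Theorem V.3.1]. For $\lambda<\kappa_\infty/2$, the spectrum of $L$ in $\{\operatorname{Re}z\ge-\lambda\}$ is a finite set of eigenvalues of finite algebraic multiplicity, and $\|S_t\|=O(e^{-\lambda t})$ on the complementary spectral subspace. This proves (i). It also shows that
$$\|S_t\|_{\mathcal H_0\to\mathcal H_0}\le Ce^{-\lambda t}\qquad\text{if }\lambda<\min(\mu,\kappa_\infty/2).\tag{5.2}$$

**Step 2: The lower bound.** For bounded $u\in\mathcal H_0$, (2.3) and (2.4) give $\epsilon^{-2}e(f_\infty+\epsilon u)\to\frac12\|u\|^2$ as $\epsilon\to0$. The same holds for $S_tu$. By density,
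$$\eta(t)\ge\|S_t\|^2_{\mathcal H_0\to\mathcal H_0}.\tag{5.3}$$
Thus $\kappa\le2\mu$. The bound $\kappa\le\kappa_\infty$ holds by definition.

**Step 3: The rate.** Apply Theorem 3.1 to $K=S_T$, with $\theta$ as in (5.1). For $kT\le t<(k+1)T$ we obtain
$$S_tf-f_\infty=S_{t-kT}\,y_k+\sum_{j=0}^kS_{t-jT}\,z_j.\tag{5.4}$$
If $0<\lambda<\min(\mu,\kappa_\infty/2)$, then Lemma 2.2 and (5.2) give
$$\tfrac12\sqrt{e(S_tf)}\le[y_k]+C\sum_{j=0}^ke^{-\lambda(t-jT)}\|z_j\|\le C(1+t)e^{-\lambda t}\sqrt{e(f)}.$$
Together with Step 2, this proves (ii).

**Step 4: The leading term.** Assume $0<2\mu<\kappa_\infty$, and write $p(t):=(1+|t|^n)e^{-\mu t}$. On the finite dimensional space $V$ the semigroup extends to a group. We have $\|S_t\Pi\|\le Cp(t)$ for all real $t$, and $\|S_t|_V\|\ge cp(t)$ for $t\ge0$. With (5.3), this gives the lower bound in (1.3).

By Step 1 there is $\lambda\in(\mu,\kappa_\infty/2)$ with $\|S_t(1-\Pi)\|\le Ce^{-\lambda t}$ on $\mathcal H_0$. We use the decomposition for this $\lambda$ and define
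$$u_f:=\sum_{j\ge0}S_{-jT}\Pi z_j\in V.$$
This element is self-adjoint, since the spectral set of $\Pi$ is symmetric about the real axis. By Theorem 3.1,
$$\|u_f\|\le\chi(e(f))\sqrt{e(f)},\qquad\chi(r):=C\sum_{j\ge0}p(-jT)\min\big(r^{-1/2},e^{-\lambda jT}\big).\tag{5.5}$$
The function $\chi$ is bounded and non-increasing, and tends to zero at infinity.

By (5.4), $S_tf=f_\infty+S_tu_f+w_t$, where
$$w_t=S_{t-kT}y_k+\sum_{j\le k}S_{t-jT}(1-\Pi)z_j-\sum_{j>k}S_{t-jT}\Pi z_j.$$
Estimating the three terms by Theorem 3.1, and using $\lambda>\mu$ in the last one, we find
$$[w_t]\le C(1+t)e^{-\lambda t}\sqrt{e(f)}.\tag{5.6}$$
By Lemma 2.2, both $e(S_tf)$ and $\|S_tu_f\|^2$ are at most
$$C\big(\chi(e(f))^2p(t)^2+(1+t)^2e^{-2\lambda t}\big)e(f).\tag{5.7}$$
This gives the upper bound in (1.3).

To prove (1.4), fix $\epsilon>0$ and choose $M$ with $\chi(M)^2\le\epsilon$. If $e(f)>M$, we use (5.7). If $e(f)\le M$, then $S_tu_f\to0$ uniformly in $f$, so Lemma 2.3 applies for large $t$. In both cases
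$$\big|e(S_tf)-\tfrac12\|S_tu_f\|^2\big|\le\big(C\epsilon\,p(t)^2+C_\epsilon(1+t)^2e^{-2\lambda t}\big)e(f)$$
for $t\ge t_\epsilon$, with $t_\epsilon$ independent of $f$. This is (1.4).

Finally, let $f\in\mathcal H$ and $u=u_f-\Pi(f-f_\infty)$. Then $S_tu=S_t(1-\Pi)(f-f_\infty)-w_t$, so $[S_tu]=O(te^{-\lambda t})$ by (5.6). By Lemma 2.3 the same bound holds for $\|S_tu\|$. Hence $\|u\|\le Cp(-t)\|S_tu\|\to0$, and $u=0$. $\square$

*Proof of Corollary 1.5.* If the one-step inequality holds, then iterating it gives $\kappa_\infty>0$. Mixing excludes eigenvalues in $\mathcal H_0$ on the imaginary axis. By Theorem 1.4(i) we get $\mu>0$, and then $\kappa>0$ by (1.2).

Conversely, let $\kappa>0$. The one-step inequality holds with $B=0$ for large $T$. By (5.3), $S_tu\to0$ for all $u\in\mathcal H_0$. This space is dense among the elements of $L^1$ with trace zero, so $S_t$ is mixing. $\square$

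## 6. The Computation of the Rate at Infinity

### 6.1. Quantum Semigroups

*Proof of Theorem 1.6.* The Gibbs variational principle and the non-negativity of the von Neumann entropy give
$$(1-a)\operatorname{tr}(Hf)-\log\operatorname{tr}e^{-aH}\le e(f)\le\operatorname{tr}(Hf).$$
We may therefore replace $e(f)$ by $\operatorname{tr}(Hf)$ in the definition of $\kappa_\infty$. The second claim follows from Corollary 1.5. $\square$

### 6.2. Equations with Nonlinear Drift

For diffusions, energy controls entropy only after a positive time. Let $X_t$ be the diffusion associated with the equation, $p_t(x,\cdot)$ its transition density, and $P_tg(x)=\mathbb E_xg(X_t)$. We write $\mathrm{KL}$ for the relative entropy of two probability laws.

In both Theorems 1.7 and 1.8, Girsanov's theorem shows that the law of $X_t$ is equivalent to a non-degenerate Gaussian. An invariant probability measure therefore has a positive density, and $S_t$ is mixing by Doob's theorem [KS]. Strong continuity follows from that of $P_t$ on $L^2(f_\infty dx)$.

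**Lemma 6.1.** *Let $W\ge1$ satisfy*
$$\int e^{\delta W}f_\infty<\infty\ \text{ for some }\delta>0,\qquad e(p_1(x,\cdot))\le CW(x).\tag{6.1}$$
*Then $\kappa_\infty$ is the supremum of those $\lambda\ge0$ for which $P_tW\le C'e^{-\lambda t}W+C'$ for all $t\ge1$, with some $C'$.*

*Proof.* The Gibbs variational principle gives $\int Wf\le C(1+e(f))$, and convexity gives $e(S_1f)\le C\int Wf$. Hence
$$P_{t+1}W(x)\le C\big(1+e(S_tp_1(x,\cdot))\big),\qquad e(S_{t+1}f)\le C\int(P_tW)f.$$
Each of the two decay estimates thus implies the other. For $t\le2$ we use $e(S_tf)\le e(f)$. $\square$

*Proof of Theorem 1.7.* Here $dX=-b(X)dt+\sqrt{2\mathbf D}\,d\mathcal B$, with $\mathcal B$ a Brownian motion. We take $W=1+|x|^2$. By Gronwall's lemma,
$$\sup_{t\le T}|X_t-\phi_t(X_0)|\le Z:=e^{T\operatorname{Lip}(b)}\sup_{t\le T}|\sqrt{2\mathbf D}\,\mathcal B_t|,\tag{6.2}$$
and $Z$ has Gaussian tails.

**Step 1: Moments.** Let $0<\lambda<\mu_\infty$, and choose $T$ with $|\phi_T(x)|\le e^{-\lambda T}|x|+C$. Iterating (6.2) gives
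$$|X_t|\le Ce^{-\lambda t}|X_0|+Y_t,$$
where $Y_t$ is a geometrically weighted sum of copies of $C+Z$. So $Y_t$ has Gaussian tails uniformly in $t$, and $P_tW\le Ce^{-2\lambda t}W+C$. The Krylov-Bogoliubov argument provides an equilibrium satisfying the first condition in (6.1).

Conversely, suppose that $P_tW\le Ce^{-2\lambda't}W+C$ for $t\ge1$, and let $0<\lambda<\lambda'$. For a large fixed $T$, (6.2) gives $|\phi_T(x)|\le e^{-\lambda T}|x|+C_T$. Iteration shows that $\mu_\infty\ge\lambda$.

**Step 2: Regularisation.** We use coupling by change of measure, as in [GuW]. Condition (C) is Kalman's rank condition. Given $x$ and $y$, it provides a solution of
$$\dot\zeta=-\mathbf C\zeta+\mathbf Dw,\qquad\zeta_0=y-x,\quad\zeta_1=0,\qquad|\zeta_t|+|w_t|\le C|x-y|.$$
If $X_0=x$, the process $X+\zeta$ starts at $y$ and equals $X_1$ at time $1$. It solves the same stochastic equation with the extra drift $\mathbf D(w+G(X+\zeta)-G(X))$. Girsanov's theorem gives
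$$\mathrm{KL}\big(p_1(x,\cdot)\,\big|\,p_1(y,\cdot)\big)\le C|x-y|^2.$$
Integrating against $f_\infty(y)dy$ and using convexity, we see that the first condition in (6.1) implies the second.

If $\mu_\infty>0$, Lemma 6.1 and Step 1 now give $\kappa_\infty=2\mu_\infty$. Corollary 1.5 gives $\kappa>0$, and Theorem 1.4 gives the remaining claims.

**Step 3: Necessity.** Suppose there is an equilibrium with $\kappa>0$. It suffices to show that it has Gaussian tails, since Lemma 6.1 and Step 1 then give $\mu_\infty>0$.

Choose $T$ with $\eta(T)\le\frac14$. For $g=\pm\min(|x|,R)$ set
$$M(r):=\sup\Big\{\int g\,(f-f_\infty)\ \Big|\ e(f)\le r\Big\}.$$
Let $\mathbb P$ be the stationary law of $(X_0,X_T)$. Under $\mathbb P$, the variable $\Xi=g(X_T)-P_Tg(X_0)$ is centred, and $|\Xi|\le Z+\mathbb EZ$ by (6.2). Hence $\log\mathbb Ee^{s\Xi}\le c^2s^2/4$ for all real $s$, with $c$ independent of $R$.

Given $f$, let $\mathbb Q=(f/f_\infty)(X_T)\,\mathbb P$. Then $\mathrm{KL}(\mathbb Q|\mathbb P)=e(f)$, and the first marginal $f_0$ of $\mathbb Q$ has $e(f_0)\le e(f)$. By the Gibbs variational principle,
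$$\int gf-\int g\,S_Tf_0=\mathbb E_{\mathbb Q}\Xi\le c\sqrt{e(f)}.$$
Thus $M(r)\le M(r/4)+c\sqrt r$. Pinsker's inequality gives $M(0+)=0$, so $M(r)\le2c\sqrt r$.

Using the variational principle again, for both signs of $g$, we get
$$\log\int e^{s(g-\int gf_\infty)}f_\infty\le c^2s^2,\qquad s\in\mathbb R.$$
In particular the mean of $g$ stays within a fixed distance of its median, and so is bounded uniformly in $R$. Letting $R\to\infty$ gives Gaussian tails. $\square$

### 6.3. The Kinetic Equation

*Proof of Theorem 1.8.* Let $H=U+|v|^2/2$, so that $f_\infty$ is proportional to $e^{-H}$. Integrating $x\cdot\nabla U/U\to k>2$ along rays shows that $|x|^2=o(U)$. Hence $x\cdot v=o(H)$ at infinity, and $H$ satisfies the first condition in (6.1).

The generator $\mathcal L$ of the diffusion satisfies $\mathcal LH^j\le C_jH^j$ for each integer $j\ge1$. The process is therefore non-explosive, and $P_tH^j\le e^{C_jt}H^j$.

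Choose $j$ with $|\nabla U+\gamma v|^2\le CH^j$. Let $q_t\le Ct^{-2d}$ be the Gaussian transition density of the process without force and friction. For $t\le1$ and a starting point $\xi=(x,v)$, Girsanov's theorem gives
$$e(p_t(\xi,\cdot))=\mathrm{KL}(p_t|q_t)+\int p_t\log\frac{q_t}{f_\infty}\le CtH(\xi)^j+2d\log\frac1t+CH(\xi).$$
Take $t=H(\xi)^{-j}$. Since the entropy decreases in time, we obtain the second condition in (6.1).

Now put $W=H+\alpha\,x\cdot v+c$ with $\alpha=2\gamma/(k+2)$, and take $c$ so large that $W\ge1$. Then $W$ is comparable to $H$ and satisfies (6.1). Since $2(\gamma-\alpha)=\alpha k$,
$$\mathcal LW=\gamma d-(\gamma-\alpha)|v|^2-\alpha\,x\cdot\nabla U-\alpha\gamma\,x\cdot v=-\alpha kW+o(W).$$
The moment bounds justify Dynkin's formula. For small $\epsilon>0$ it gives
$$e^{-(\alpha k+\epsilon)t}W-C_\epsilon\le P_tW\le e^{-(\alpha k-\epsilon)t}W+C_\epsilon.$$
By Lemma 6.1, $\kappa_\infty=\alpha k$. Corollary 1.5 and (1.2) complete the proof. $\square$

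## 7. Final Remarks

The law $(1+t^{2n})e^{-2\mu t}$ does not depend on Gaussian structure. It holds for every Markov semigroup with $\mu>0$ in which large entropies decay faster than the slowest mode. Theorems 3.1 and 4.1 concern a single operator, so the same conclusions hold for the powers of a Markov kernel or a quantum channel.

When $2\mu\ge\kappa_\infty$ we determine the exponential rate, but not its subexponential corrections. Linear drifts lie on the border $2\mu=\kappa_\infty$, where Theorem 1.1 supplies the correction. Our constants also depend on $B$ in (3.1), and are not claimed to be uniform in the dimension.

## Appendix A. A Non-Symmetric Drift that Slows Down the Entropy

**Theorem A.1.** *There is a uniformly convex $U\in C^\infty(\mathbb R^2)$ with bounded Hessian such that, for $\mathbf D=\mathbf I$, the drift $\nabla U+\nabla^\perp U$ has a strictly smaller entropy rate than the drift $\nabla U$. Both equations have the equilibrium $ce^{-U}$.*

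*Proof.* In polar coordinates $(r,\vartheta)$ put $\xi=\vartheta-\log r$ and
$$U=\frac{r^2}2\big(1+\epsilon\,\psi(r/R)\cos\xi\big),$$
where $\psi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Then $|\nabla^2U-\mathbf I|\le c\epsilon$, uniformly in $R$.

Let $h(\xi)=\frac12(1+\epsilon\cos\xi)$. For $r\ge2R$, the flow of $-(\nabla U+a\nabla^\perp U)$ satisfies
$$\frac d{dt}\log r=-2h+(1+a)h',\qquad\dot\xi=2(1-a)h-2h'.$$

For $a=1$, $\xi\equiv\pi$ is a solution, and along it $\frac d{dt}\log r=-(1-\epsilon)$. Thus $\mu_\infty\le1-\epsilon$, and $\kappa\le2-2\epsilon$ by Theorem 1.7.

For $a=0$ we have $\dot\xi=1+O(\epsilon)$, and therefore
$$\frac d{dt}\Big(\log r+\epsilon\sin\xi-\frac\epsilon2\cos\xi\Big)=-1+O(\epsilon^2).$$
Since $r$ decreases everywhere along the flow, $\mu_\infty\ge1-\epsilon/2$ for small $\epsilon$.

It remains to bound the gap for $a=0$. Let $g\in C_c^\infty$, and take all integrals against $f_\infty$. Integrating by parts and using $x\cdot\nabla U\ge r^2/2$ gives
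$$\int r^2|\nabla g|^2\le c\int\big(|\nabla g|^2+|\nabla^2g|^2\big).$$
As $\nabla^2U=\mathbf I$ for $r\le R$, Bochner's identity yields, for large $R$,
$$\int(\Delta g-\nabla U\cdot\nabla g)^2\ge\int|\nabla^2g|^2+\int|\nabla g|^2-\frac{c\epsilon}{R^2}\int r^2|\nabla g|^2\ge\Big(1-\frac\epsilon2\Big)\int|\nabla g|^2.$$
Hence $\mu\ge1-\epsilon/2$ [BGL, §4.8]. Theorem 1.7 gives $\kappa\ge2-\epsilon$, which exceeds the bound $2-2\epsilon$ found for $a=1$. $\square$
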